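\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\C}{{\bf C}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title{Lax matrices for all regular Yang-Baxter maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\small {\bf Abstract.} We construct a Lax representation for every
analytic Yang-Baxter map which reduces to the permutation at equal
parameters. No group action, rationality or non-degeneracy is assumed.
For non-degenerate maps the special form required by Suris and Veselov
turns out to be locally automatic. For degenerate maps the Lax matrix may
involve a bounded number of neighbouring sites; in the rational case it can
be replaced by a projective Lax matrix depending on one site. Examples show
that these provisos are necessary. One of them is a birational Yang-Baxter
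map which is not determined by any rational Lax matrix.}

\bigskip

\subsection*{Introduction}

The set-theoretical solutions of the quantum Yang-Baxter equation, whose
study was proposed by Drinfeld \cite{D}, are now known as Yang-Baxter maps
\cite{V}. The main tool in their dynamical theory is a Lax matrix. Adapting
an idea from \cite{BS,N}, Suris and Veselov \cite{SV} proved that if $GL_N$
acts on a set $X$ effectively (or projectively), and a Yang-Baxter map
$R(\lambda,\mu):(x,y)\mapsto(\tilde x,\tilde y)$ can be written as
\begin{equation}\label{SV}
\tilde x=B(y,\mu,\lambda)[x],\qquad \tilde y=A(x,\lambda,\mu)[y],
\end{equation}
then $A$ and $B^{\rm T}$ are (projective) Lax matrices of $R$.

The action has to be known in advance. For the quadrirational maps of
${\bf CP}^1\times{\bf CP}^1$ \cite{ABS,PSTV} it is the M\"obius action; see
\cite{KKN} for a recent study of the resulting Lax matrices. For geometric
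crystals it was found by Etingof \cite{Et}. For degenerate maps, such as the
Adler-Yamilov map \cite{AY,KP}, it cannot exist, because $y\mapsto\tilde y$
is not invertible, and Lax matrices have been obtained for particular
families \cite{KP,PT}.

In this note we replace the hypothesis (\ref{SV}) by the condition that
$R(\lambda,\lambda)$ is the permutation. It holds for the three examples of
\cite{SV}, for the $F$- and $H$-lists of \cite{ABS,PSTV} and for the
Adler-Yamilov map. We show that it forces all compositions of the maps
$y\mapsto\tilde y$ to depend on a bounded number of parameters, and derive
a Lax representation from this fact. The map may be degenerate, and it need
only be defined locally, by transcendental formulas.

One might hope for more, namely that every rational map of this kind is the
unique solution of a rational matrix refactorization problem. Our last
example shows that this is false, whatever the size of the matrices.

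\subsection*{Regular maps and Lax matrices with memory}

Let $X\subset\C^d$ and $\Lambda\subset\C$ be connected open sets. We
consider functions of several points $x,y,\ldots\in X$ and parameters
$\lambda,\mu,\ldots\in\Lambda$. The {\it diagonal} is the set where all the
parameters are equal, the points being arbitrary. By an {\it analytic}
function we mean a holomorphic germ along the complement of a proper
analytic subset of the diagonal. Such functions form an integral domain,
and we call their quotients {\it meromorphic}. Ranks and kernels are taken
over the field of meromorphic functions. A {\it generic} point is a point
near the diagonal where the finitely many non-zero functions under
consideration are defined and do not vanish.

A {\it regular Yang-Baxter map} is a map
$R(\lambda,\mu):(x,y)\mapsto(\tilde x,\tilde y)$ with analytic components
such that
\begin{equation}\label{YB}
R_{23}(\mu,\nu)R_{13}(\lambda,\nu)R_{12}(\lambda,\mu)=
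R_{12}(\lambda,\mu)R_{13}(\lambda,\nu)R_{23}(\mu,\nu)
\end{equation}
and $R(\lambda,\lambda)=P$. Here $P(x,y)=(y,x)$, and the subscripts indicate
the factors of $X^3$ on which $R$ acts. We call $R$ {\it rational} if
$X=\C^d$, $\Lambda=\C$ and its components are rational functions. We call it
{\it non-degenerate} if $\det(\partial\tilde y/\partial y)\not\equiv0$.

A pair $\bx=(x,\lambda)$ will be called a {\it letter}. The {\it exchange}
of two adjacent letters $\bx=(x,\lambda)$, $\by=(y,\mu)$ of a word replaces
$\bx\by$ by $\tilde\by\tilde\bx$, where $\tilde\by=(\tilde y,\mu)$ and
$\tilde\bx=(\tilde x,\lambda)$. Then (\ref{YB}) is the braid relation for
the exchanges. A matrix $A(\bx;\zeta)$ is a {\it Lax matrix} \cite{SV} if
\begin{equation}\label{Lax}
A(\bx;\zeta)A(\by;\zeta)=A(\tilde\by;\zeta)A(\tilde\bx;\zeta),
\end{equation}
and a {\it projective} Lax matrix if this holds up to a scalar factor. A Lax
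matrix is {\it strong} \cite{PT} if (\ref{Lax}) determines
$(\tilde x,\tilde y)$. We usually omit the spectral parameter $\zeta$ from
the notation.

As is customary for differential-difference equations, we also admit
matrices depending on several neighbouring sites. For a sequence of letters
put $A_i=A(\bx_{i-m}\ldots\bx_i)$. We say that $A$ is a {\it Lax matrix with
memory} $m$ if the exchange of $\bx_i\bx_{i+1}$ preserves the product
$A_iA_{i+1}$ and each of the other $A_j$. For $m=0$ this is (\ref{Lax}). On
a periodic chain of $n\ge m+2$ letters the spectrum of $A_1\cdots A_n$ is
preserved by the exchanges and by the cyclic shift. It is therefore
preserved by the transfer maps, which are composed of these \cite{V,V2}.

Let $g_\bx(z)$ be the second component of $R(\lambda,\zeta)(x,z)$. For a word
$w=\bx_1\ldots\bx_n$ put
\[
g_w=g_{\bx_1}\circ\cdots\circ g_{\bx_n},\qquad J_w=\partial g_w/\partial z.
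\]
The third component of (\ref{YB}), which is the one used in \cite{SV}, and
the regularity give
\begin{equation}\label{g}
g_\bx\circ g_\by=g_{\tilde\by}\circ g_{\tilde\bx},\qquad
g_\bx(z)\big|_{\lambda=\zeta}=x.
\end{equation}
The letters of a word are regarded as independent variables. Near the
diagonal an exchange is a local isomorphism, and the substitution of
$g_w(z)$ for $z$, where $w$ consists of new letters, is a submersion. Both
therefore define embeddings of the fields of meromorphic functions, and
preserve ranks.

Let $r_n$ be the rank of $J_w$ for $w$ of length $n$, so that $r_0=d$. The
chain rule gives $r_{n+1}\le r_n$, and the Frobenius rank inequality gives
$r_{n-1}+r_{n+1}\ge2r_n$. Thus $r_n$ decreases strictly up to some index $m$
and then stays equal to $r=r_m$. In particular
\[
m\le d-r,
\]
and $m=0$ precisely for non-degenerate maps. From now on $a$ denotes a word
of length $m$, and $\overline w$ denotes the word formed by the last $m$
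letters of $w$.

We can now state the main result.

\begin{theorem}
Every regular Yang-Baxter map has a meromorphic Lax matrix
$A(a\bx)\in GL_N$ with memory $m$, for which there is a meromorphic map
$\Psi_a(z)$ to the Grassmannian of subspaces of codimension $r$ in $\C^N$
such that
\begin{equation}\label{main}
\Psi_a(g_\bx(z))=A(a\bx)\bigl[\Psi_{\overline{a\bx}}(z)\bigr],\qquad
\ker d_z\Psi_a=\ker J_a.
\end{equation}
If $R$ is rational, then so are $A$ and $\Psi$. They can be chosen
independent of $a$ if and only if $\ker J_a$ does not depend on $a$.
\end{theorem}

The second condition in (\ref{main}) rules out trivial Lax matrices. It says
that near a generic point $g_a(z)$ and $\Psi_a(z)$ determine each other. So
for every $n$ the nonlinear composition $g_{a\bx_1\ldots\bx_n}$ is recovered
from $\Psi$ and the matrix product $A_1\cdots A_n$. When $r=0$ these
compositions do not depend on $z$, and the theorem is empty.

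\begin{theorem}
For a non-degenerate regular map the matrix $A$ constructed below is an
ordinary Lax matrix, and it has the following properties.

{\rm (i)} Near a generic point $\Psi$ is an embedding of $X$, and
$\Psi(\tilde y;\mu)=A(x,\lambda;\mu)[\Psi(y;\mu)]$.

{\rm (ii)} For every $n$, near a generic point and for given parameters, the
function $A(\bx_1;\zeta)\cdots A(\bx_n;\zeta)$ of $\zeta$ determines
$x_1,\ldots,x_n$. In particular, $A$ is locally strong.

{\rm (iii)} If $\det(\partial\tilde y/\partial y)$ vanishes at $\lambda=\mu$
to the least possible order $d$, then $N\le d(d+2)$.
\end{theorem}

Property (i) is the second formula in (\ref{SV}). The corresponding
statements about $\tilde x$ and $B$ follow by applying the theorems to the
regular Yang-Baxter map $PR(\mu,\lambda)P$.

\subsection*{Construction of the Lax matrix}

We call a meromorphic function a {\it scalar} if it does not depend on $z$.
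Spans and linear independence of vector functions of $z$ will be understood
over the scalars. By the Wronskian criterion, independence in this sense is
the same as independence over $\C$ of the germs in $z$ at a generic point.
The symbol $\partial$ on its own stands for the derivative with respect to
one of the $d+1$ coordinates of a letter.

\begin{lemma}
Let $\bu$ be a letter and $w$ a word. The vectors $\partial g_{\bu w}$, where
$\partial$ runs over the coordinates of the letters of $w$, span a space
whose dimension is bounded independently of the length of $w$.
\end{lemma}

\begin{proof}
Put $\bu=(u,\zeta+t)$. By (\ref{g}) we have an expansion
\[
g_\bu(z)=u+\sum_{j\ge1}t^jf_j(u,z).
\]
The common kernel of all the matrices $\partial f_j/\partial z$ coincides
with the common kernel of the first $k$ of them, for some $k$. Put
$f=(f_1,\ldots,f_k)$. The kernel of $\partial f/\partial z$ is annihilated by
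every Taylor coefficient of $J_\bu$, so
$J_\bu=Q\,\partial f/\partial z$ for a meromorphic matrix $Q(\bu,z)$. By the
chain rule,
\[
\partial g_{\bu w}=Q(\bu,g_w(z))\,\partial F,\qquad F=f(u,g_w(z)).
\]
It is therefore enough to bound the span of the vectors $\partial F$.

Move $\bu$ to the right end of $\bu w$ by exchanges. The result is a word
$w(t)$ followed by a letter $(y(t),\zeta+t)$, and neither depends on $z$.
With $G(t,p)=g_{w(t)}(y(0)+p)$, the first relation in (\ref{g}) becomes
\begin{equation}\label{key}
u+\sum_{j\ge1}t^jf_j(u,g_w(z))=
G\Bigl(t,\;y(t)-y(0)+\sum_{j\ge1}t^jf_j(y(t),z)\Bigr).
\end{equation}
The second argument of $G$ vanishes at $t=0$. Comparing the coefficients of
$t,\ldots,t^k$, we get $F=\Phi(\theta,z)$, where $\theta=(\theta_\alpha)$ is
the list of the Taylor coefficients of order at most $k$ of $y(t)$ and
$G(t,p)$ at the origin. These are scalars. Neither their number nor the
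function $\Phi$ depends on $w$. Hence every $\partial F$ lies in the span of
the vectors $\partial\Phi/\partial\theta_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
We may assume that $r>0$.

\smallskip
{\it Step 1. Leaf spaces.} Let $w$ have length at least $m$. Let $E_w(z)$ be
the $r\times d$ matrix in reduced row echelon form with the same row space as
$J_w$. Then $J_w=C_wE_w$, where $C_w$ is a $d\times r$ matrix of rank $r$.
The row space of $J_w$ lies in that of $J_{\overline w}$ and has the same
dimension, so $E_w=E_{\overline w}$. By (\ref{g}) and the uniqueness of the
echelon form, $E_w$ is invariant under the exchanges in $w$.

Near a generic point $g_w$ has constant rank. It is thus a submersion $\pi$
onto the $r$-dimensional space $Z_w$ of local leaves of $\ker E_w$, followed
by an immersion. The matrix $E_w(z)$ identifies the tangent space to $Z_w$ at
$\pi(z)$ with $\C^r$. By a {\it vector field on} $Z_w$ we mean a meromorphic
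column $\xi(z)\in\C^r$ which in this way represents a vector field on the
leaf space near generic points. Its derivative with respect to a letter on
which $E_w$ does not depend is again a vector field on $Z_w$.

For another word $v$, comparison of row spaces gives
\[
E_w(g_v(z))\,J_v=T\,E_{wv},\qquad C_{wv}=C_w(g_v(z))\,T,
\]
with an invertible matrix $T$. So $g_v$ induces a local isomorphism
$Z_{wv}\to Z_w$ with differential $T$. For vector fields on $Z_w$ which do not
involve the letters of $v$, the pull-back under this isomorphism is
\[
v^*\xi=T^{-1}\xi(g_v(z)).
\]
It preserves linear independence, and $(v_1v_2)^*=v_2^*v_1^*$. The operation
$v^*$ is invariant under the exchanges in $v$, since $g_v$ and $E_{wv}$ are.
It depends on $w$ only through $E_w$.

\smallskip
{\it Step 2. A finite-dimensional space of vector fields.} Call a letter
$\bx$ of $w=w_1\bx w_2$ {\it inner} if both $w_1$ and $w_2$ have length at
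least $m$. If $\partial$ refers to such a letter, then
\begin{equation}\label{var}
\partial g_w=J_{w_1}(g_{\bx w_2}(z))\,(\partial g_\bx)(g_{w_2}(z)).
\end{equation}
The first factor has rank $r$, and hence the same column space as $J_w$. So
\[
\partial g_w=C_w\,\xi_{w,\partial}
\]
for a unique column $\xi_{w,\partial}$. Since $E_w$ does not depend on $\bx$,
the derivative $\partial$ varies only the immersion of $Z_w$ and not $\pi$.
Therefore $\xi_{w,\partial}$ is a vector field on $Z_w$. Let $\fg_w$ be the
span of these fields over all inner letters.

The chain rule gives $\xi_{wv,\partial}=\xi_{v,\partial}$ for the inner
letters of $v$, and $\xi_{wv,\partial}=v^*\xi_{w,\partial}$ for the inner
letters of $w$. Hence $\dim\fg_w$ does not decrease with the length of $w$.
It is bounded by the constant of the Lemma, because
$\partial g_{\bu w}=C_{\bu w}\xi_{w,\partial}$. So it has a constant value
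$N$ for all lengths starting from some $n_0>2m$. We call such words
{\it long}. Comparing dimensions, we obtain
\begin{equation}\label{stab}
\fg_{wv}=\fg_v\ \ \mbox{if $v$ is long},\qquad
\fg_{wv}=v^*\fg_w\ \ \mbox{if $w$ is long}.
\end{equation}

\smallskip
{\it Step 3. The Lax relation.} Let $w$ have length $n_0$. Choose a basis
$\ell=(\ell_1,\ldots,\ell_N)$ of the dual space of $\fg_w$ in which each
$\ell_j$ is the value of one component at a fixed point $z_j\in X$. This is
possible because a non-zero element of $\fg_w$ does not vanish for generic
$z$. Let $\Xi$ be the $r\times N$ matrix whose columns form the dual basis of
$\fg_w$, so that $\ell(\Xi)=I$.

Let $\xi$ be a column of $\Xi$, and let $\partial$ refer to a letter of $w$
on which $E_w$ does not depend. Take a long word $v$ in new letters. By
(\ref{stab}) the field $v^*\xi$ lies in $\fg_v$, and this space has a basis
not involving $w$. Hence
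\[
v^*(\partial\xi)=\partial(v^*\xi)\in\fg_v=v^*\fg_w.
\]
Since $v^*$ preserves independence, $\partial\xi\in\fg_w$. But
$\ell(\partial\xi)=\partial\,\ell(\xi)=0$, so $\partial\xi=0$.

Thus $\Xi=\Xi_a$ depends on $w$ only through $a=\overline w$, and does not
depend on $w$ at all if $\ker J_a$ is independent of $a$. By (\ref{stab}) the
columns of $\Xi_{\overline w}$ are a basis of $\fg_w$ for every long word
$w$. The equality $\fg_{w\bx}=\bx^*\fg_w$ now defines an invertible matrix
$A(a\bx)$, independent of $z$, by
\begin{equation}\label{defA}
\bx^*\Xi_a=\Xi_{\overline{a\bx}}\;A(a\bx)^{-1}.
\end{equation}
Take $a=\bx_{i-m}\ldots\bx_{i-1}$ and $v=\bx_i\ldots\bx_j$. Iterating
(\ref{defA}) and applying $\ell$, we find
\[
(A_i\cdots A_j)^{-1}=\ell(v^*\Xi_a).
\]
For every $j\ge i+1$ the right-hand side is invariant under the exchange of
$\bx_i\bx_{i+1}$. So $A_iA_{i+1}$ and all $A_j$ with $j>i+1$ are invariant.
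The $A_j$ with $j<i$ do not involve these two letters. Hence $A$ is a Lax
matrix with memory $m$.

\smallskip
{\it Step 4. The map $\Psi$.} Fix a long word $w=w_1\bx w_2$ with an inner
letter $\bx=(x,\lambda)$, and put $a=\overline w$. By (\ref{g}) the matrix
$\partial g_\bx/\partial x$ equals $I$ at $\lambda=\zeta$. So (\ref{var})
shows that $\partial g_w/\partial x$ has rank $r$, and then $\Xi_a$ has rank
$r$ too. Define
\[
\Psi_a(z)=\ker\Xi_a(z).
\]
Taking kernels in (\ref{defA}) gives the first relation in (\ref{main}). The
space $\Psi_a(z)$ consists of the coordinates of those fields from $\fg_w$
which vanish at $\pi(z)$. It is constant along the leaves, so
$\ker J_a\subset\ker d_z\Psi_a$.

Conversely, let $\eta(a,z)$ be an analytic vector in $\ker d_z\Psi_a$, and
let $\partial_\eta$ be the derivative in $z$ along $\eta$. For
$\gamma\in\Psi_a$ we have $\partial_\eta\gamma\in\Psi_a$. Differentiating
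$\Xi_a\gamma=0$, we get
\begin{equation}\label{eta}
(\partial_\eta\Xi_a)\,\gamma=0\qquad\mbox{for all }\gamma\in\Psi_a.
\end{equation}
Let $\partial_0=\partial/\partial\lambda$, and let
$\partial_1,\ldots,\partial_d$ be the derivatives in the coordinates of $x$.
Since $\partial g_\bx/\partial x=I$ on the diagonal, there are analytic
functions $\alpha_0=1,\alpha_1,\ldots,\alpha_d$ such that
$D=\sum\alpha_i\partial_i$ annihilates $g_{\bx w_2}$, and hence $g_w$. Write
$\partial_ig_w=C_w\Xi_a\gamma_i$ with scalar columns $\gamma_i$. Then
$\gamma=\sum\alpha_i\gamma_i$ lies in $\Psi_a$. As $\eta$ does not depend on
$\bx$, we obtain from (\ref{eta})
\[
D(J_w\eta)=\sum_i\alpha_i\,\partial_\eta(\partial_ig_w)
=(\partial_\eta C_w)\,\Xi_a\gamma+C_w(\partial_\eta\Xi_a)\,\gamma=0.
\]
By (\ref{g}) the analytic function $J_w\eta$ vanishes on the hypersurface
$\lambda=\zeta$, to which $D$ is transversal. Hence $J_w\eta=0$, that is,
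$\eta\in\ker J_a$. This proves (\ref{main}).

The formulas for $A$ and $\Psi$ involve only substitutions, differentiation
and linear algebra, so they are rational when $R$ is. If $\ker J_a$ does not
depend on $a$, then by Step 3 neither do $A$ and $\Psi$. The converse is clear
from (\ref{main}).
\end{proof}

\begin{proof}[Proof of Theorem 2]
Here $m=0$, the word $a$ is empty and $J_a=I$. So (i) is (\ref{main}) with
$z=y$ and $\zeta=\mu$.

For (ii) let $w=\bx_1\ldots\bx_n$ and $M=A(\bx_1)\cdots A(\bx_n)$. Let
$\delta$ be a combination of the derivatives in the coordinates of
$x_1,\ldots,x_n$, with analytic coefficients independent of $z$ and $\zeta$.
Suppose that $\delta M=0$. Since $\Psi(g_w(z))=M[\Psi(z)]$ and $\Psi$ is an
immersion, $\delta g_w=0$. Setting $\zeta=\lambda_1$ gives $\delta x_1=0$. We
can now cancel the first factor of $M$ and repeat the argument, which yields
$\delta=0$. By the Wronskian criterion in $\zeta$, the matrix $M$ and finitely
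many of its $\zeta$-derivatives define an immersion in $(x_1,\ldots,x_n)$ at a
generic point. This proves (ii).

The hypothesis of (iii) means that $\partial f_1/\partial z$ is invertible.
We can then take $k=1$ in the Lemma, and the coefficient of $t$ in
(\ref{key}) reads
\[
f_1(u,g_w(z))=b+H f_1(y(0),z),
\]
with a vector $b$ and a $d\times d$ matrix $H$ independent of $z$. Together
$b$, $H$ and $y(0)$ have $d(d+2)$ entries, so $N\le d(d+2)$.
\end{proof}

Two ideas used above have classical sources. Expanding the Yang-Baxter
relation at the point where $R=P$ is the standard derivation of Sutherland's
equation \cite{Su} for quantum spin chains. Multiplying a family of
transformations by itself until its dimension stabilizes is familiar from the
theory of algebraic transformation groups, cf. \cite{Ra}.

\subsection*{Projective Lax matrices for rational maps}

For rational maps the memory can always be removed, if we admit projective
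Lax matrices which need not be invertible.

\begin{theorem}
Every regular rational Yang-Baxter map has a rational projective Lax matrix
$L(x,\lambda;\zeta)$, for which there is a rational map $\iota(z;\zeta)$ to a
projective space such that
\begin{equation}\label{proj}
\iota(\tilde y;\mu)=L(x,\lambda;\mu)[\iota(y;\mu)],\qquad
\ker d_z\iota\subset\ker J_a.
\end{equation}
\end{theorem}

\begin{proof}
We work over the field $\C(\zeta)$. A vector is {\it primitive} in a group of
variables if its entries are coprime polynomials in them, over the field of
rational functions of the remaining ones. This property survives extensions
of the field of coefficients.

Let $\psi(a,z)$ be the vector of Pl\"ucker coordinates of $\Psi_a(z)$, scaled
to be primitive in $(a,z)$. By Gauss's lemma it is primitive in $a$ and in $z$
separately. From (\ref{main}) we have
\begin{equation}\label{pl}
\psi(a,g_\bx(z))=h(a,\bx,z)\,\hat A(a\bx)\,\psi(\overline{a\bx},z),
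\end{equation}
where $\hat A$ is an exterior power of $A$ and $h$ is a rational function.
The left-hand side is primitive in $a$. The vector
$\hat A\,\psi(\overline{a\bx},z)$ is primitive in $z$, because $\hat A$ is
invertible and independent of $z$. So no irreducible factor of the numerator
or denominator of $h$ involves both $a$ and $z$, and
$h=h_1(a,\bx)h_2(\bx,z)$.

Expand the entries of $\psi$ as polynomials in $a$. Let $\iota(z)$ be the
column formed by a basis of the $\C(\zeta)$-span of all their coefficients.
Then $\psi(a,z)=K(a)\iota(z)$, which gives the second condition in
(\ref{proj}). By the choice of $\iota$, the rows of the matrices $K(a)$ for
finitely many generic numerical values of $a$ span the space of all rows.
Substituting these values into (\ref{pl}), we get
\[
\iota(g_\bx(z))=h_2(\bx,z)\,L(\bx)\,\iota(z)
\]
with a rational matrix $L(\bx)$. This is the first condition in (\ref{proj}).

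The entries of $\iota$ are linearly independent, so (\ref{pl}) now gives
\[
K(a)L(\bx)=h_1\hat A(a\bx)K(\overline{a\bx}).
\]
Hence $K(a)L(\bx)L(\by)\iota(z)$ differs from $\psi(\overline{a\bx\by},z)$ by
an invertible matrix independent of $z$. It follows that
$L(\bx)L(\by)\iota(z)$ is primitive in $z$. Applying the exchange, we see that
$L(\tilde\by)L(\tilde\bx)\iota(z)$ is primitive in $z$ as well. These two
vectors are proportional by (\ref{g}), so their ratio $c$ does not depend on
$z$. Using the independence of the entries of $\iota$ again, we conclude that
$L(\bx)L(\by)=c\,L(\tilde\by)L(\tilde\bx)$.
\end{proof}

Suris and Veselov observed that in their examples the scalar factor can be
removed. Example 3 shows that in Theorem 3 this is not always possible.

\subsection*{Example 1}
{\it Geometric crystals and the Adler-Yamilov map}.
\medskip

For the map of \cite{Et} and \cite[Example 3]{SV} a letter is a point
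$(x_1,\ldots,x_n)$, with $\lambda=x_1\cdots x_n$ and $d=n-1$. In the
coordinates used there, $g_\bx$ is the projective transformation with the
matrix $W^{-1}$, where
\[
W=\sum_{j=1}^nx_je_{jj}-\sum_{j=1}^{n-1}e_{j+1,j}-\zeta e_{1n},\qquad
\det W=\lambda-\zeta,
\]
and $e_{ij}$ are the matrix units. The adjugate of $W$ has determinant
$(\lambda-\zeta)^d$, so Theorem 2(iii) applies. The space $\fg_w$ has a basis
independent of the letters, and contains the projective vector fields with
the matrices $e_{jj}W^{-1}$. The entries in a row of the adjugate are
monomials in $x$ of degrees $0,\ldots,n-1$. So $\fg_w$ contains all projective
vector fields, and $N=n^2-1=d(d+2)$. Thus the bound for $\dim\fg_w$ is attained
in every dimension, and the construction recovers Etingof's group in its
adjoint representation.

The Adler-Yamilov map \cite{AY,KP} can be written as
\[
\tilde x=\Bigl(y_1,\ y_2-\frac{(\lambda-\mu)x_2}{1+x_2y_1}\Bigr),\qquad
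\tilde y=\Bigl(x_1+\frac{(\lambda-\mu)y_1}{1+x_2y_1},\ x_2\Bigr).
\]
It is degenerate, with $m=r=1$. The kernel of $J_a$ is spanned by
$\partial/\partial z_2$ for every $a$, so Theorem 1 gives an invertible Lax
matrix without memory.

\subsection*{Example 2}
{\it A map which needs memory}.
\medskip

Let $x=(s,p)$ and $y=(s',p')$ be points of $\C^2$. For a non-zero entire
function $\kappa$ put
\[
\tilde x=y,\qquad \tilde y=\bigl(s+(\mu-\lambda)\kappa(p,p')s',\ p\bigr).
\]
Write $\kappa_{ij}=\kappa(p_i,p_j)$. In a word of three letters both exchanges
preserve $p_1,p_2,p_3$ and the Newton interpolation polynomial
\[
s_1+(\tau-\lambda_1)\kappa_{12}\bigl(s_2+(\tau-\lambda_2)\kappa_{23}s_3\bigr).
\]
These data and the order of the parameters determine the word, so the braid
relation holds. We have a regular Yang-Baxter map with $m=r=1$. The conditions
(\ref{main}) are satisfied, for the M\"obius action, by
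\[
\Psi_{\bx_0}(z)=\kappa(p_0,z_2)z_1,\qquad
A(\bx_0\bx_1)=\begin{pmatrix}\kappa_{01}(\zeta-\lambda_1)&\kappa_{01}s_1\\
0&1\end{pmatrix}.
\]

Take $\kappa=p+p'$. We claim that {\it every invertible Lax matrix
$A(x,\lambda)$ without memory is independent of $s$}. Differentiating
(\ref{Lax}) in $\mu$ at $\mu=\lambda$ gives
\[
(A_\lambda A^{-1})(y)=(A^{-1}A_\lambda)(x)+(p+p')s'\,U(x),\qquad
U=A^{-1}A_s,
\]
where the subscripts denote derivatives. Differentiating in $s'$, we see that
$(p+p')U(x)$ does not depend on $x$. So neither $U$ nor $pU$ depends on $x$,
and $U=0$. For an invertible projective Lax matrix the same argument applies
to $A\otimes(A^{\rm T})^{-1}$.

Such a matrix cannot satisfy (\ref{proj}). Indeed, $\iota(g_\bx(z))$ would be
independent of $s$. Setting $\lambda=\zeta$, we would find that $\iota$ does
not depend on $z_1$, whereas $\partial g_a/\partial z_1\ne0$. So the memory
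cannot be omitted from Theorem 1, and $L$ cannot be required to be invertible
in Theorem 3, even for polynomial maps.

Now take $\kappa=1+e^{pp'}$. Then {\it (\ref{proj}) has no meromorphic
solution at all}, so rationality cannot be omitted from Theorem 3. Otherwise
some ratio $\rho$ of two components of $\iota$ depends on $z_1$. The function
$F=\rho(g_\bx(z))$ is fractional linear in $\iota(z)$, and
\[
\frac{\partial F/\partial z_2}{\partial F/\partial z_1}
=\frac{pz_1e^{pz_2}}{1+e^{pz_2}}.
\]
Fix a generic $\zeta$. For all $p$ in an open set the functions $e^{pz_2}$
then lie in the field generated over $\C$ by $z_1$, the components of $\iota$
and their first derivatives. This is impossible, since these exponentials
generate a field of infinite transcendence degree.

\subsection*{Example 3}
{\it A birational map with no strong rational Lax matrix}.
\medskip

Let $x=(s,p_0,p_1)$ and $y=(s',p_0',p_1')$ be points of $\C^3$. To the letters
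$(x,\lambda)$ and $(y,\mu)$ we attach the quantities
\[
q_j=\frac{p_j-s}{j-\lambda},\qquad q_j'=\frac{p_j'-s'}{j-\mu},\qquad j=0,1.
\]
To the ordered pair of these letters we attach the unique function of the form
$h(\tau)=\beta/(\tau-\alpha)$ with $h(j)=q_j-p_j'$, namely
\[
\frac1{h(\tau)}=\frac{1-\tau}{q_0-p_0'}+\frac{\tau}{q_1-p_1'}.
\]
Define $R$ by
\begin{equation}\label{ex}
\begin{aligned}
\tilde x&=\bigl(s',\ s'-\lambda q_0',\ s'+(1-\lambda)q_1'\bigr),\\
\tilde y&=(\tilde s,\ p_0,\ p_1),\qquad
\tilde s=s+(\mu-\lambda)\bigl(s'+h(\mu)\bigr).
\end{aligned}
\end{equation}
Clearly $R(\lambda,\lambda)=P$. The exchange preserves the $p_j$ of the left
letter, and the $s'$ and $q_j'$ of the right one.

Let us check the Yang-Baxter relation. With
$\tilde h=\frac{\alpha-\lambda}{\alpha-\mu}\,h$ we have
\[
s+(\tau-\lambda)\bigl(h(\tau)+s'\bigr)=
\tilde s+(\tau-\mu)\bigl(\tilde h(\tau)+s'\bigr),
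\]
because the two sides have the same residue at $\alpha$, the same linear term
and the same value at $\mu$. Put $\tau=j$ and add $(j-\lambda)(j-\mu)q_j'$ to
both sides. The left-hand side becomes $p_j$, and the resulting equalities say
that $\tilde h$ is the function attached to the pair $\tilde\by\tilde\bx$.

Consequently, in a word of three letters both exchanges preserve the $p_j$ of
the first letter, the poles $\alpha_{12},\alpha_{23}$ of the functions
$h_{12},h_{23}$ attached to the two adjacent pairs, and the function
\[
F(\tau)=s_1+(\tau-\lambda_1)\Bigl(h_{12}(\tau)+s_2+
(\tau-\lambda_2)\bigl(h_{23}(\tau)+s_3\bigr)\Bigr).
\]
These data and the order of the parameters determine a generic word. Indeed,
$s_1=F(\lambda_1)$, and $h_{12}$ is the polar part of
$(F-s_1)/(\tau-\lambda_1)$ at $\alpha_{12}$. This gives the $p_j$ of the second
letter, and we continue in the same way. So the exchanges are involutions and
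satisfy the braid relation, and (\ref{ex}) is a birational regular Yang-Baxter
map.

We claim that {\it for any rational Lax matrix $A$ of this map, of any size
and invertible or not, the product $A(\bx)A(\by)$ does not depend on $s$}. Put
\[
b_j=p_j-(j-\lambda)p_j',\qquad
\omega_0=\frac{\lambda(\mu-1)}{\mu-\lambda},\qquad
\omega_1=\frac{\mu(1-\lambda)}{\mu-\lambda}=1-\omega_0.
\]
Then $q_j-p_j'=(b_j-s)/(j-\lambda)$, and $\tilde s$ is a M\"obius function of
$s$:
\begin{equation}\label{mob}
\tilde s=(\mu-\lambda)s'+
\frac{(\omega_0b_0+\omega_1b_1)s-b_0b_1}{s-\omega_0b_1-\omega_1b_0}.
\end{equation}
Suppose that an entry of $A(\bx)A(\by)$ is a non-constant function of $s$. It
has a pole $s=\sigma$ over the algebraic closure of the field of the other
variables. This is a pole of an entry of $A(\bx)$, so $\sigma$ is infinite or
algebraic over $\C(p_0,p_1,\lambda,\zeta)$. Now look at the right-hand side of
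(\ref{Lax}). Since $\tilde x$ does not involve $s$, the same reasoning shows
that $\tilde s(\sigma)$ is infinite or algebraic over $\C(p_0,p_1,\mu,\zeta)$.
On the other hand, the pole of (\ref{mob}) depends on $p_0',p_1'$ and so
differs from $\sigma$. Hence $\tilde s(\sigma)$ is finite, and equals
$(\mu-\lambda)s'$ plus a quantity independent of $s'$. This contradiction
proves the claim.

It follows that (\ref{Lax}) remains true when $\tilde s$ is changed
arbitrarily, so no rational Lax matrix of the map (\ref{ex}) is strong. It also
follows that in Theorem 3 one cannot have $c=1$ for any choice of $L$ and
$\iota$. Otherwise $\iota(g_{\bx\by}(z))$ would be independent of $s$, and
setting $\lambda=\zeta$ we would find that $\iota$ does not depend on $z_1$.
This contradicts (\ref{proj}), because
$\partial g_a/\partial z_1=\bigl(\prod_i(\zeta-\lambda_i),0,0\bigr)$.

We finish with a remark on the one hypothesis that we have kept. The
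non-degenerate Yang-Baxter map $\tilde x=x$,
$\tilde y=\bigl(y_1,\,y_2+1/(x_1-y_1)\bigr)$ is not regular. For a word of
length $n$ the map $g_w$ has $n$ independent poles, while (\ref{main}) would
allow at most $N^2$ parameters. So regularity cannot simply be dropped from
Theorem 1.

\end{document}
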